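\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{settingG}{Setting G}
\newtheorem*{settingS}{Setting S}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lc}{lc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Leb}{\mu_{\mathrm{L}}}
\newcommand{\im}{\mathrm{i}}

\title{Singularity of the spectrum for binary S-adic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

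\begin{document}

\begin{abstract}
We prove that S-adic tilings of $\R^d$ built from two prototiles and a finite
family of substitution rules of finite local complexity have singular
diffraction and singular dynamical spectrum. The directive sequence and the
shapes of the prototiles are arbitrary. This extends a theorem of Nagai on
almost all directive sequences of block substitutions and answers his question.
In dimension one we prove the same for every finite family of symbolic
substitutions on two letters, for the shift and for all choices of tile lengths.
In particular, no substitution on two letters has an absolutely continuous
spectral component.
\end{abstract}

\maketitle

\section{Introduction}

Tilings generated by substitution rules are standard models of aperiodic order,
and the diffraction measure of such a tiling describes what a scattering
experiment would record. This measure has a pure point, a singular continuous
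and an absolutely continuous part. The last of these is usually associated with
disorder, but deterministic structures can produce it too. The classical example
is the Rudin--Shapiro substitution \cite{Queffelec}, which has four letters. This
article is about the question of whether two letters, or two prototiles, can do
the same.

For a single binary substitution, the answer is known to be negative in many
cases. Two-letter Pisot substitutions have pure point spectrum \cite{HS}. For
constant-length and block substitutions, see \cite{Queffelec,Manibo,BG-block}.
Other examples have been treated through a criterion which compares a Lyapunov
exponent with half the logarithm of the volume expansion
\cite{BFGR,BGrM,BGaM,BS}. The most general results on two letters that we know
are those of Rajabzadeh and Safaee \cite{RS} and of Solomyak \cite{Sol-Lyap}.
They use an invariant section of the cocycle to identify the exponent with a
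Mahler measure, and obtain singular spectrum for a large class of substitutions
in which this Mahler measure can be estimated.

In an S-adic tiling, the substitution may change from level to level according
to a directive sequence. Nagai \cite{Nagai} extended the Lyapunov criterion to
this situation. He deduced the absence of absolutely continuous diffraction for
\emph{almost all} directive sequences in a finite family of binary \emph{block}
substitutions, assuming that the Fourier matrices are not identically singular
and that a product of substitution matrices is positive. He asked whether the
conclusion holds for every directive sequence. A criterion of Lyapunov type for
random S-adic shifts is given in \cite{Sol-random}.

We remove all of these restrictions. Our main result is
Theorem~\ref{thm_main}, and its two principal cases are as follows.

\begin{thm}\label{thm_geometric}
Let $\calS$ be a finite family of substitution rules in $\R^d$ which share an
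alphabet of two prototiles, and assume that $\calS$ has finite local complexity.
For every directive sequence in $\calS$, every S-adic tiling belonging to it has
zero absolutely continuous diffraction spectrum. Moreover, every
translation-invariant probability measure on the hull of such a tiling has
singular dynamical spectrum.
\end{thm}

The prototiles may be disconnected or have fractal boundary. We assume neither
primitivity nor recognizability, and patch frequencies need not exist. Finite
local complexity is the standing assumption of \cite{Nagai}, and it is automatic
for block substitutions.

In dimension one, the substitutions need not even admit common tile lengths. For
substitutions $\tau_1,\tau_2,\ldots$ on $\{1,2\}$, let
$X_\tau\subset\{1,2\}^{\Z}$ consist of the sequences each of whose finite
subwords occurs in some $\tau_1\circ\cdots\circ\tau_n(j)$. Substitutions send
letters to non-empty words.

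\begin{thm}\label{thm_symbolic}
Let $\tau_1,\tau_2,\ldots$ be any sequence in a finite family of substitutions on
two letters. Then every shift-invariant probability measure on $X_\tau$ has
singular spectrum. For any two tile lengths, the same is true of the suspension
flow, and the associated tilings of $\R$ have zero absolutely continuous
diffraction spectrum.
\end{thm}

To our knowledge, both theorems are new already for constant directive
sequences. They fail for four prototiles, and also for general infinite families
(Remark~\ref{rem_sharp}).

Our proof starts from the renormalization of pair correlations
\cite{BGaM,Nagai}, but it uses no Lyapunov exponents. We first show that the
positions of the two types of tiles satisfy a finite linear relation, which makes
the renormalization scalar. For intervals, this relation is the invariant section
of \cite{RS,Sol-Lyap}. For general shapes we find it by counting dimensions, in
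the spirit of the search for annihilators in \cite{KS,HK}. We then magnify the
diffraction measure around a point at which its density is positive. The
suitably normalized intensities scattered by supertiles have a limit there, and
we show that this limit is a non-zero trigonometric polynomial. Finally, the
hierarchy forces its leading coefficient to vanish. The use of an extreme
coefficient is familiar from the theory of Riesz products; compare \cite{KR}.

Section~\ref{section_background} fixes the notation and the two settings.
Section~\ref{section_main} contains the main theorem and its proof. Three
analytic lemmas are proved in the appendix.

\section{General background}\label{section_background}

\subsection{Notations}
We write $\Leb$ for Lebesgue measure, $B_R$ for the closed ball of radius $R$
about $0$, $\N=\{0,1,2,\ldots\}$ and $e(x)=e^{2\pi\im x}$. A set is
\emph{$r$-separated} if its distinct points are at distance at least $r$, and
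$\delta_F=\sum_{x\in F}\delta_x$. The Fourier transform is
$\widehat p(t)=\int e(\langle x,t\rangle)\,dp(x)$, extended to tempered
distributions, and $\widetilde p(x)=\overline{p(-x)}$. Compactly supported
distributions have entire Fourier transforms, so the convolution of two non-zero
ones is non-zero.

A \emph{comb} is a finite linear combination of Dirac measures. The Fourier
transform of a comb $p$ is a \emph{trigonometric polynomial}, with real
frequencies. For $p\neq0$, the \emph{leading coefficient} $\lc\widehat p$ is the
weight of $p$ at the lexicographically largest point of its support. It is
multiplicative. Since Fourier coefficients are mean values, a non-zero
trigonometric polynomial $P\geq0$ satisfies
\begin{equation}\label{eq_lc_mean}
 |\lc P|\leq\lim_{R\to\infty}\frac1{\Leb(B_R)}\int_{B_R}P(s)\,ds .
\end{equation}

\subsection{Tilings, substitutions and hierarchies}
We use the terminology of \cite{BG-book,Nagai}. A tile is a labelled non-empty
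compact set which is the closure of its interior. A patch is a set of tiles with
disjoint interiors, and a tiling is a patch that covers $\R^d$. Fix prototiles
$T_1,T_2$, and call $x$ the \emph{position} of the tile $T_j+x$. A
\emph{substitution rule} $\rho$ with linear expansion map $\phi$, where
$\|\phi^{-1}\|<1$, assigns to $T_j$ a patch of translates of $T_1,T_2$ whose union
is $\phi T_j$. It acts on patches through $\rho(T_j+x)=\rho(T_j)+\phi x$.

For a family $\calS$ of such rules, a \emph{supertile} is the image of a
prototile under a finite composition of members of $\calS$. Let $\Omega$ be the
set of tilings whose finite subpatches all occur, up to translation, in
supertiles. The family has \emph{finite local complexity} (FLC) if supertiles
contain only finitely many patches of any given size, up to translation. In this
case $\Omega$ is compact in the local matching topology, and the set
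\[
 \Delta_\Omega=\{x-y\mid T_i+x,\ T_j+y\in\calT
 \text{ for some }i,j\text{ and some }\calT\in\Omega\}
\]
is locally finite. We work in a geometric and a symbolic setting.

\begin{settingG}
The family $\calS$, which may be infinite, has FLC. The directive sequence
$\rho_1,\rho_2,\ldots$ in $\calS$ has expansion maps $\phi_n$ with
$\sup_n\|\phi_n^{-1}\|<1$. Put $\phi_{(n)}=\phi_1\circ\cdots\circ\phi_n$, with
$\phi_{(0)}$ the identity, and $L_n=|\det\phi_{(n)}|$. The \emph{level-$n$
prototiles} are $\phi_{(n)}T_1$ and $\phi_{(n)}T_2$. The rule $\rho_n$ subdivides
them into level-$(n-1)$ tiles.
\end{settingG}

\begin{settingS}
Here $d=1$, and $\tau_1,\tau_2,\ldots$ are substitutions on $\{1,2\}$ such that
both letters occur in $\tau_n(1)\tau_n(2)$ for each $n$. The two letters are given
positive lengths, the larger of which we normalize to $1$. The \emph{level-$n$
prototile} of type $j$ is the interval with left endpoint $0$ whose length is
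that of the word $\tau_1\circ\cdots\circ\tau_n(j)$. It is subdivided into
level-$(n-1)$ tiles according to $\tau_n(j)$. Let $l_n\leq L_n$ be the two lengths
at level $n$, and let $\phi_{(n)}$ be multiplication by $L_n$. Note that
$l_n\geq l_0$.
\end{settingS}

In both settings, $L_n$ is non-decreasing and
\begin{equation}\label{eq_contraction}
 \|\phi_{(n)}^{-1}\phi_{(k)}\|\leq1,\qquad
 \|\phi_{(k)}^{-1}\phi_{(n)}\|\leq L_n/L_k\qquad(k\leq n).
\end{equation}
The second inequality follows from the first, since the singular values of
$\phi_{(k)}^{-1}\phi_{(n)}$ are at least $1$ and have product $L_n/L_k$.

A \emph{hierarchy} is a sequence $(\calT^{(n)})_{n\geq0}$ in which $\calT^{(n)}$ is
a tiling by translates of the level-$n$ prototiles and $\calT^{(n-1)}$ is the
subdivision of $\calT^{(n)}$. In Setting G we also require
$\phi_{(n)}^{-1}\calT^{(n)}\in\Omega$. The hierarchies form a compact space $\HH$
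on which $\R^d$ acts by translation. Let $\XX$ be the image of $\HH$ under the map
$(\calT^{(n)})_n\mapsto\calT^{(0)}$. Since $\R^d$ is amenable, every invariant
probability measure on $\XX$ is the image of one on $\HH$.

In Setting G, an \emph{S-adic tiling} belonging to $(\rho_n)$ is a tiling of the
form $\lim_l\rho_1\circ\cdots\circ\rho_{n_l}(\mathcal P_l)$, where $n_l\to\infty$
and the patches $\mathcal P_l$ occur in supertiles. By a diagonal argument
\cite[Section 2.2]{Nagai}, such a tiling lies in $\XX$, and hence so does its hull.

The following fact is well known for self-affine tiles. The appendix contains a
proof that does not use primitivity.

\begin{lem}\label{lem_boundary}
In Setting G, $\Leb(\partial T_1)=\Leb(\partial T_2)=0$.
\end{lem}

\subsection{Fourier transform, diffraction and dynamical spectrum}
\label{subsection_diffraction}
Fix an invariant probability measure $\PP$ on $\HH$, with expectation $\E$. Let
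$X^n_j$ be the sum of the Dirac measures at the positions of the tiles of type
$j$ in $\calT^{(n)}$. This is a stationary random measure. Let $X$ and $Y$ be
finite linear combinations of translates of such measures, and define
\[
 \gamma_{X,Y}=\E\sum_{x\in[0,1)^d}\sum_{y\in\R^d}
 X(\{x\})\,\overline{Y(\{y\})}\,\delta_{x-y}.
\]
By stationarity, for bounded measurable $f,g$ with compact support,
\begin{equation}\label{eq_correlation}
 \E\bigl[(X*f)(x)\,\overline{(Y*g)(0)}\bigr]=(\gamma_{X,Y}*f*\widetilde g)(x).
\end{equation}
Hence $\gamma_{p*X,q*Y}=p*\widetilde q*\gamma_{X,Y}$ for combs $p,q$. The
\emph{autocorrelation} $\gamma_{X,X}$ is translation bounded and positive
definite, and $\gamma_{X,X}(\{0\})=0$ only if $X=0$ almost surely. Its Fourier
transform $\sigma_X$ is a positive measure, the \emph{diffraction} of $X$. We have
$\sigma_{p*X}=|\widehat p|^2\sigma_X$ and $\sigma_{X+Y}\leq2\sigma_X+2\sigma_Y$.

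A measure is \emph{singular} if its absolutely continuous part is zero. The
functions in $L^2(\PP)$ with singular spectral measure form a closed subspace, and
the \emph{dynamical spectrum} is singular if this subspace is all of $L^2(\PP)$.
The same definition applies to measures on $\XX$. By \eqref{eq_correlation}, the
spectral measure of $(X*f)(0)$ is $|\widehat f|^2\sigma_X$, up to reflection.

Now take a single tiling $\calT\in\XX$, and let $\omega$ be the measure which puts
weight $w_j\in\mathbb C$ at the position of each tile of type $j$. A
\emph{diffraction measure of $\calT$} is the Fourier transform of a vague limit of
$\Leb(A_i)^{-1}\,\omega|_{A_i}*\widetilde{\omega|_{A_i}}$, where $(A_i)$ is any van
Hove sequence. Along a subsequence, the corresponding averages over the orbit of
$\calT$ converge to an invariant measure on $\XX$, which we lift to $\HH$. For
$f,g\in C_c(\R^d)$, the integrand in \eqref{eq_correlation} is a continuous
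function of the tiling. The van Hove property then shows that the diffraction
measure equals $\sigma_X$ with $X=w_1X_1^0+w_2X_2^0$; compare \cite{BL}.

\section{Main results}\label{section_main}

We replace the finiteness of the family by a weaker condition on the scales $L_n$.
\begin{itemize}
\item[(B)] There are an infinite set $\calN$ of positive integers and constants
$C_1,C_2,\ldots$ with the following property. For each $m\geq1$ and all
sufficiently large $n\in\calN$, some $k\geq1$ satisfies
$4^m\leq L_n/L_k\leq C_m$.
\end{itemize}
This holds if $L_n\to\infty$ and $L_{n+1}/L_n$ is bounded: take the largest $k$
with $L_k\leq4^{-m}L_n$. Condition (B) implies $L_n\to\infty$, so
$\|\phi_{(n)}^{-1}\|\to0$ in both settings. It persists when finitely many initial
terms of the directive sequence are deleted.

\begin{thm}\label{thm_main}
In Setting G or Setting S, assume \textup{(B)}. Then every invariant probability
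measure on $\XX$ has singular dynamical spectrum, and every diffraction measure
of every tiling in $\XX$ is singular.
\end{thm}

\subsection{A scalar renormalization equation for two prototiles}
Call a set $\Delta\subset\R^d$ \emph{tame} if $0\in\Delta$ and there are a finite
set $\Sigma\subset\R^d$ and a constant $C$ such that each $z\in\Delta$ is a sum of
at most $C(1+|z|)$ elements of $\Sigma$. Tame sets are locally finite.

The set $\Delta_\Omega$ is tame, as in \cite{Lagarias}. Indeed, given two tiles of
a tiling, walk from one position to the other along a segment, in steps of length
at most $1$, and choose a tile covering each point visited. Successive positions
differ by an element of $\Delta_\Omega\cap B_R$, for a fixed $R$. For $0<l\leq1$,
the set $\pm(\N+l\N)\subset\R$ is also tame.

\begin{lem}\label{lem_counting}
Let $\Delta$ be tame and $W>0$. There are $D>0$ and a non-empty finite set
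$E\subset B_D$ such that
\[
 \#\bigl((E+\Delta)\cap B_{D+W}\bigr)\leq\tfrac43\#E,\qquad
 \#\bigl((E+\Delta)\cap(B_{D+W}\setminus B_D)\bigr)\leq\tfrac13\#E .
\]
\end{lem}
\begin{proof}
Enlarge $\Sigma$ so that it spans $\R^d$. The group $\Gamma$ that it generates is
isomorphic to $\Z^N$ for some $N\geq d$. The inclusion $\Gamma\to\R^d$ extends to a
linear surjection $\R^N\to\R^d$. We can therefore choose a homomorphism
$z\mapsto z^\star\in\R^{N-d}$ for which $z\mapsto(z,z^\star)$ maps $\Gamma$ onto a
lattice in $\R^N$. By tameness, $|z^\star|\leq C'(1+|z|)$ on $\Delta$. Put
\[
 E(D,D')=\{z\in\Gamma\mid |z|\leq D,\ |z^\star|\leq D'\}.
\]
As $D,D'\to\infty$, the cardinality of this set is asymptotic to a constant times
$D^d(D')^{N-d}$. Take $E=E(D,D^2)$. If $x\in E$, $y\in\Delta$ and $|x+y|\leq D+W$,
then $|y|\leq2D+W$. Hence
\[
 (E+\Delta)\cap B_{D+W}\subset E\bigl(D+W,\,D^2+C'(1+2D+W)\bigr).
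\]
This gives the first inequality for large $D$. The second follows because
$E\subset(E+\Delta)\cap B_D$.
\end{proof}

For a tiling in $\Omega$, let $X_j$ be the sum of the Dirac measures at the
positions of its tiles of type $j$. The next proposition converts the fact that
the tiles cover space exactly once into a finite relation between $X_1$ and $X_2$.

\begin{prop}\label{prop_relation}
In Setting G, there is a finite set $\mathcal R$ of pairs of combs
$(p_1,p_2)\neq(0,0)$ with the following property. For each invariant probability
measure on $\Omega$, some pair in $\mathcal R$ satisfies $p_1*X_1+p_2*X_2=0$
almost surely.
\end{prop}
\begin{proof}
By Lemma~\ref{lem_boundary}, $1_{T_1}*X_1+1_{T_2}*X_2=1$ almost everywhere. Fix
$v\neq0$ and put $\beta_j=1_{T_j}-1_{T_j+v}$. Then $\beta_j$ is non-zero in
$L^1(\R^d)$, and
\begin{equation}\label{eq_beta}
 \beta_1*X_1+\beta_2*X_2=0 .
\end{equation}
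Choose $W$ so that both $\beta_j$ are supported in $B_{W/3}$, and take $D,E$ from
Lemma~\ref{lem_counting} for $\Delta_\Omega$. These choices do not depend on the
measure.

For combs $p_1,p_2$ supported in $E$, put $Y=p_1*X_1+p_2*X_2$ and
$u_j=\gamma_{Y,X_j}$. The measures $u_j$ depend linearly on $(p_1,p_2)$ and are
supported in $E+\Delta_\Omega$. By \eqref{eq_correlation} and \eqref{eq_beta},
\begin{equation}\label{eq_u}
 u_1*\widetilde\beta_1+u_2*\widetilde\beta_2=0 .
\end{equation}
We require $u_1$ to vanish on $B_{D+W}$ and $u_2$ to vanish on
$B_{D+W}\setminus B_D$. This imposes at most $\frac53\#E$ homogeneous linear
conditions on $2\#E$ unknowns, so there is a solution $(p_1,p_2)\neq(0,0)$.

Let $u_2'$ be the restriction of $u_2$ to $B_D$. Then $u_2'*\widetilde\beta_2$ is
supported in $B_{D+W/3}$, while $u_1*\widetilde\beta_1$ and
$(u_2-u_2')*\widetilde\beta_2$ vanish on the interior of $B_{D+2W/3}$. So
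\eqref{eq_u} gives $u_2'*\widetilde\beta_2=0$, and hence $u_2'=0$. Both $u_j$ thus
vanish on $E$, and
\[
 \gamma_{Y,Y}(\{0\})=\sum_j\sum_{z\in E}u_j(\{z\})\,\overline{p_j(\{z\})}=0 .
\]
Therefore $Y=0$ almost surely.

It remains to choose the pair from a finite set. Let
$V\subset\{0,1\}^{\{1,2\}\times E}$ consist of the vectors that, with positive
probability, are equal to $(X_j(\{x-z\}))_{j,z}$ for some $x\in\R^d$. A pair
supported in $E$ gives $Y=0$ almost surely if and only if its coefficient vector
is orthogonal to $V$. There are only finitely many possible sets $V$. For each
one with non-zero orthogonal complement, we put one non-zero vector of that
complement into $\mathcal R$.
\end{proof}

\begin{prop}[Scalar renormalization]\label{prop_scalar}
In either setting, fix an invariant probability measure on $\HH$ and a type
$j_0$. There are constants $C,r>0$, types $j_1,j_2,\ldots$, and combs $a_n\neq0$
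and $q_{k,n}$, such that the measures $Z_n=X^n_{j_n}$ almost surely satisfy
\begin{equation}\label{eq_scalar}
 a_n*Z_k=q_{k,n}*Z_n\qquad(0\leq k<n).
\end{equation}
They have the following further properties.
\begin{enumerate}
\item The set $\phi_{(n)}^{-1}\supp Z_n$ is $r$-separated for all $n\geq0$.
\item Each $q_{k,n}$ is a linear combination of at most $C$ measures $\delta_F$,
with coefficients of modulus at most $C$. Each of these sets $F$ lies in
$\phi_{(n)}B_C$, and $\phi_{(k)}^{-1}F$ is $r$-separated.
\item In Setting G, $a_n$ is the image under $\phi_{(n)}$ of a comb from a fixed
finite set.
\item In Setting S, $a_n=\delta_0-\delta_{l_n}$ and
$\supp q_{0,n}\subset[0,L_n+l_n]$. For $n\geq1$, the level-$n$ tiles of type $j_n$
have length $L_n$.
\end{enumerate}
\end{prop}
\begin{proof}
For each $n\geq1$, we first find $j_n$ and combs $a_n\neq0$ and $b_n$ such that
\begin{equation}\label{eq_level_relation}
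 b_n*Z_n+a_n*Z_n'=0,
\end{equation}
where $Z_n'$ is the measure $X^n_j$ of the other type.

In Setting G, apply Proposition~\ref{prop_relation} to the distribution of
$\phi_{(n)}^{-1}\calT^{(n)}$. Push the resulting relation forward by $\phi_{(n)}$,
and choose $j_n$ so that the comb acting on the other type is non-zero. In
Setting S, let $j_n$ be the longer type, or either type in case of a tie. Take
$b_n=\delta_0-\delta_{L_n}$ and $a_n=\delta_0-\delta_{l_n}$. Then
\eqref{eq_level_relation} says that the left endpoints of the level-$n$ tiles are
also their right endpoints.

Let $F$ and $F'$ be the sets of positions of the level-$k$ tiles of type $j_k$
inside the level-$n$ prototiles of type $j_n$ and of the other type,
respectively. Then $Z_k=\delta_F*Z_n+\delta_{F'}*Z_n'$. Convolving with $a_n$ and
using \eqref{eq_level_relation}, we obtain \eqref{eq_scalar} with
\[
 q_{k,n}=a_n*\delta_F-b_n*\delta_{F'} .
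\]
Tiles have disjoint interiors, which gives the separation in (1) and (2). In
Setting G we may take $r$ so small that each $T_j$ contains a ball of radius $r$,
and in Setting S we may take $r=l_0$. The inclusion in (2) follows from
\eqref{eq_contraction}. The remaining assertions are immediate from the
construction.
\end{proof}

\subsection{Division lemmas}
We shall meet a compactly supported distribution $c$ whose convolution with a
correlation measure is a comb. The two lemmas below show that $c$ is then a comb
itself. Part (1) of the first one is a version of Ritt's theorem on quotients of
exponential polynomials \cite{Ritt}.

\begin{lem}\label{lem_division}
Let $c$ be a compactly supported distribution on $\R^d$, let $\gamma$ be a complex
Radon measure, and suppose that $c*\gamma=\nu$ is a non-zero comb. Then $c$ is a
comb in each of the following cases:
\begin{enumerate}
\item $\gamma$ is a comb;
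\item $\gamma$ is supported in a tame set.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose a linear functional $\lambda$ whose minimum on $\supp\gamma$ is attained
at just one point. After a translation and multiplication by a constant, we may
assume $\gamma=\delta_0-\xi$, where the comb $\xi$ is supported in
$\{\lambda\geq\eta\}$ for some $\eta>0$. Iterating $c=\nu+\xi*c$ gives
\[
 c=\sum_{i=0}^{J-1}\xi^{*i}*\nu+\xi^{*J}*c .
\]
For large $J$, the last term vanishes on an open half-space that contains
$\supp c$. So $c$ agrees with a comb on a neighbourhood of its support, and is
therefore a comb.

(2) Choose $W$ so that $c$ and $\nu$ are supported in $B_{W/3}$, and take $D,E$
from Lemma~\ref{lem_counting}. By counting linear conditions, there is a comb
$p\neq0$ supported in $E$ such that $u=p*\gamma$ vanishes on
$B_{D+W}\setminus B_D$. The restriction $u'$ of $u$ to $B_D$ is a comb, and
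\[
 c*u'+c*(u-u')=p*\nu .
\]
Here $c*u'$ and $p*\nu$ are supported in $B_{D+W/3}$, while $c*(u-u')$ vanishes on
the interior of $B_{D+2W/3}$. Hence $c*u'=p*\nu\neq0$, and (1) applies.
\end{proof}

The second lemma is needed in Setting S when $l_n/L_n$ tends to $0$, because
finite local complexity is then lost in the limit. It is a statement of
Bernstein--Szeg\H{o} type, and we prove it in the appendix.

\begin{lem}\label{lem_gap}
Let $c$ be a distribution supported in $[-1,1]$ such that $\widehat c\geq0$ and
$\int\widehat c(s)(1+s^2)^{-1}ds<\infty$. Let $\gamma$ be a translation bounded,
positive definite measure on $\R$, supported in $\{0\}\cup\{|x|\geq1\}$. If
$c*\gamma$ is a positive multiple of $\delta_0$, then $c$ is a comb.
\end{lem}

\subsection{The absence of absolutely continuous spectrum}
Let $\psi_n$ be the inverse of the adjoint of $\phi_{(n)}$. For a positive Radon
measure $\sigma$ and $t\in\R^d$, define the magnified measure $\sigma^{t,n}$ by
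\[
 \sigma^{t,n}(A)=L_n\,\sigma(t+\psi_nA).
\]
The sets $\psi_nB_R$ can be very eccentric, so we use the following substitute
for the Lebesgue differentiation theorem. Its proof is in the appendix.

\begin{lem}\label{lem_density}
Assume $\|\psi_n\|\to0$, and let $h$ be the density of the absolutely continuous
part of $\sigma$. Every infinite set of indices has a subsequence along which
$\sigma^{t,n}\to h(t)\Leb$ vaguely for almost every $t$.
\end{lem}

\begin{prop}\label{prop_singular}
In either setting, assume \textup{(B)}. For every invariant probability measure
on $\HH$, the diffraction of each $X^n_j$ is singular.
\end{prop}
\begin{proof}
After deleting initial terms of the directive sequence and changing coordinates
linearly, it suffices to treat level $0$. Apply Proposition~\ref{prop_scalar} with
$j_0=j$. Write $\sigma_n=\sigma_{Z_n}$, and let $h_n$ be the density of its
absolutely continuous part. Suppose, for a contradiction, that $h_0>0$ on a
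bounded measurable set $S$ of positive measure. For $n\geq1$, put
\[
 G_n=L_n^{-1}\,|\widehat{q_{0,n}}|^2 .
\]

\smallskip
\emph{Step 1: two properties of $G_n$.}
By \eqref{eq_scalar},
\begin{equation}\label{eq_sigma}
 |\widehat{a_n}|^2\sigma_k=|\widehat{q_{k,n}}|^2\sigma_n\qquad(0\leq k<n).
\end{equation}
The same identities hold almost everywhere for the densities $h_k$ and $h_n$.
Since $\widehat{a_n}\neq0$ almost everywhere, $h_n>0$ almost everywhere on $S$.
For $1\leq k<n$ we obtain
\[
 |\widehat{a_k}|^2L_nG_nh_n=|\widehat{a_k}|^2|\widehat{a_n}|^2h_0
 =L_kG_k|\widehat{a_n}|^2h_k=L_kG_k|\widehat{q_{k,n}}|^2h_n .
\]
Cancel $h_n$ on $S$. The remaining functions are real analytic, so
\begin{equation}\label{eq_G}
 |\widehat{a_k}|^2\,G_n=\frac{L_k}{L_n}\,|\widehat{q_{k,n}}|^2\,G_k
 \qquad\text{on all of }\R^d .
\end{equation}

Next, choose a Schwartz function $\varphi\geq1_{B_1}$ whose Fourier transform is
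supported in $B_{r/2}$. If $F$ is finite and $r$-separated, then
$\int\varphi(u-v)|\widehat{\delta_F}(u)|^2du=\widehat\varphi(0)\,\#F$ for every $v$.
An $r$-separated subset of $\phi_{(n)}B_C$ has $O(L_n)$ points, because
$\phi_{(n)}B_C+B_{r/2}\subset\phi_{(n)}B_{C+r/2}$. By
Proposition~\ref{prop_scalar}(2), the integrals of the $G_n$ over unit balls are
therefore uniformly bounded. With $w(u)=(1+|u|)^{-d-1}$, this gives
\begin{equation}\label{eq_L1}
 \sup_n\int_{\R^d}G_n(u)\,w(u)\,du<\infty .
\end{equation}

\smallskip
\emph{Step 2: choice of a point $t$.}
For $n\in\calN$, put $k(n,0)=n$. For $m\geq1$, choose $k(n,m)$ as in (B) whenever
this is possible; then $k(n,m)<n$. Given $\kappa\geq1$, let $S_n$ be the set of
$t\in S$ that satisfy the following conditions for every $m\geq0$ for which
$k=k(n,m)$ is defined:
\begin{gather}
 \frac1{\Leb(B_R)}\int_{B_R}(G_kw)(t+\psi_ns)\,ds\leq\kappa2^m
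 \qquad\text{for all }R>0,\label{eq_maximal}\\
 |\widehat{a_k}(t)|\geq\kappa^{-1}2^{-m/4}\qquad\text{(in Setting S only)}.
 \label{eq_a_lower}
\end{gather}
For fixed $n$, the weak Hardy--Littlewood maximal inequality holds for the
ellipsoids $t+\psi_nB_R$ with a constant that depends only on $d$, as a linear
change of variables shows. By \eqref{eq_L1}, condition \eqref{eq_maximal} thus
fails on a set of measure $O(\kappa^{-1}2^{-m})$. In Setting S we have
$\widehat{a_k}(t)=1-e(l_kt)$ with $l_k\geq l_0$, so \eqref{eq_a_lower} fails on a
subset of $S$ of measure $O(\kappa^{-1}2^{-m/4})$. The implied constants do not
depend on $n$ or $m$. Summing over $m$, we can fix $\kappa$ so that
$\Leb(S_n)\geq\Leb(S)/2$ for all $n\in\calN$.

Take a subsequence of $\calN$ as in Lemma~\ref{lem_density} for $\sigma_0$. The
points that belong to infinitely many of the corresponding $S_n$ form a set of
positive measure. We can therefore fix $t\in S$ and a further subsequence along
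which
\begin{equation}\label{eq_choice}
 t\in S_n,\qquad\sigma_0^{t,n}\to h_0(t)\Leb .
\end{equation}
From now on $n$ runs through this subsequence, which we thin out repeatedly by a
diagonal argument.

\smallskip
\emph{Step 3: passage to the limit.}
Fix $m\geq0$, and write $k=k(n,m)$. We arrange four convergences.

(a) The functions $f_n(s)=G_k(t+\psi_ns)\geq0$ are Fourier transforms of combs
supported in $\phi_{(n)}^{-1}\phi_{(k)}B_{2C}\subset B_{2C}$. By
\eqref{eq_maximal} and $\|\psi_n\|\leq1$, we have
$\int_{B_R}f_n=O((1+R)^{2d+1})$ uniformly in $n$. If $\chi\in C_c^\infty(\R^d)$
equals $1$ near $B_{2C}$, then $f_n=f_n*\widehat\chi$. So the $f_n$ and their
gradients have a common polynomial bound. By the Arzel\`a--Ascoli theorem, we may
assume that $f_n$ converges, locally uniformly and as a tempered distribution, to
$H_m=\widehat{c_m}\geq0$, where $c_m$ is a distribution supported in $B_{2C}$.
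Since $w(t+\psi_ns)\to w(t)$, condition \eqref{eq_maximal} gives
\begin{equation}\label{eq_mean}
 \frac1{\Leb(B_R)}\int_{B_R}H_m(s)\,ds\leq\frac{\kappa2^m}{w(t)}
 \qquad\text{for all }R>0 .
\end{equation}

(b) The functions $|\widehat{a_k}(t+\psi_ns)|^2$ converge locally uniformly to a
non-zero trigonometric polynomial $A_m$, and
\begin{equation}\label{eq_A}
 |\lc A_m|\geq\varepsilon\,2^{-m/2}
\end{equation}
with $\varepsilon>0$ independent of $m$. In Setting G, we may assume that $a_k$ is
the image under $\phi_{(k)}$ of a comb $p$ that does not depend on $n$, so that
\[
 \widehat{a_k}(t+\psi_ns)=\sum_zp(\{z\})\,e(\langle\phi_{(k)}z,t\rangle)\,
 e(\langle\phi_{(n)}^{-1}\phi_{(k)}z,s\rangle).
\]
By \eqref{eq_contraction} and (B), we may assume that
$\phi_{(n)}^{-1}\phi_{(k)}$ converges to an invertible map, and that the phases
converge. The frequencies then remain distinct, and the coefficients of the limit
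have the moduli $|p(\{z\})|$. Since $p$ comes from a fixed finite set,
\eqref{eq_A} follows. In Setting S, we may assume that $e(l_kt)\to\zeta$ and
$l_k/L_n\to l$. Then $A_m(s)=|1-\zeta e(ls)|^2$. If $l>0$, then $|\lc A_m|=1$. If
$l=0$, then $A_m$ is the constant $|1-\zeta|^2$, and \eqref{eq_a_lower} gives
\eqref{eq_A}.

(c) Let $m\geq1$. We may assume that $L_n/L_k\to K_m\in[4^m,C_m]$. For each set $F$
in Proposition~\ref{prop_scalar}(2), the set $\phi_{(n)}^{-1}F$ lies in $B_C$ and
is $(r/C_m)$-separated, by \eqref{eq_contraction}. These sets therefore have
bounded cardinality, and their points cannot merge in the limit. So we may assume
that $\widehat{q_{k,n}}(t+\psi_ns)$ converges locally uniformly to a trigonometric
polynomial $Q_m$ whose coefficients have modulus at most $C^2$. This bound does
not depend on $m$. In the limit, \eqref{eq_G} becomes
\begin{equation}\label{eq_limit_G}
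 A_mH_0=K_m^{-1}\,|Q_m|^2\,H_m .
\end{equation}

(d) Let $\eta_n$ be the autocorrelation of the rescaled point set
$\phi_{(n)}^{-1}\supp Z_n$. It is $L_n$ times the image of $\gamma_{Z_n,Z_n}$ under
$\phi_{(n)}^{-1}$. Define
\[
 d\gamma_n(x)=e(\langle\phi_{(n)}x,t\rangle)\,d\eta_n(x).
\]
A change of variables gives $\widehat{\gamma_n}=L_n\sigma_n^{t,n}$. Hence
\eqref{eq_sigma}, between the levels $0$ and $n$, reads
\[
 G_n(t+\psi_ns)\,d\widehat{\gamma_n}(s)
 =|\widehat{a_n}(t+\psi_ns)|^2\,d\sigma_0^{t,n}(s).
\]
By Proposition~\ref{prop_scalar}(1), the $\gamma_n$ are uniformly translation
bounded. We may assume that they converge, vaguely and as tempered distributions,
to a translation bounded, positive definite measure $\gamma$. The positive
measures $\widehat{\gamma_n}$ then converge vaguely to $\widehat\gamma$. Using
\eqref{eq_choice}, and (a) and (b) for $m=0$, we obtain
\begin{equation}\label{eq_limit_gamma}
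 H_0\,\widehat\gamma=h_0(t)\,A_0\,\Leb .
\end{equation}

\smallskip
\emph{Step 4: $H_0$ is a non-zero trigonometric polynomial.}
Since $h_0(t)>0$, equation \eqref{eq_limit_gamma} says that $c_0*\gamma$ is a
non-zero comb. In particular, $c_0\neq0$. We show that $c_0$ is a comb.

In Setting G, every $\gamma_n$ is supported in the closed tame set
$\Delta_\Omega$, and hence so is $\gamma$. Thus Lemma~\ref{lem_division}(2)
applies.

In Setting S, let $l=\lim l_n/L_n$. The measure $\gamma_n$ is supported in
$\pm(\N+(l_n/L_n)\N)$. If $l>0$, then $\gamma$ is supported in the tame set
$\pm(\N+l\N)$, and Lemma~\ref{lem_division}(2) applies again. Suppose that $l=0$.
Then $A_0$ is a positive constant, and $c_0$ is supported in $[-1,1]$ by
Proposition~\ref{prop_scalar}(4). The points of $Z_n$ are $L_n$-separated, so
$\gamma$ is supported in $\{0\}\cup\{|x|\geq1\}$. Finally, \eqref{eq_mean} implies
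$\int H_0(s)(1+s^2)^{-1}ds<\infty$. So Lemma~\ref{lem_gap} applies.

\smallskip
\emph{Step 5: the leading coefficient of $H_0$.}
Let $m\geq1$. The left side of \eqref{eq_limit_G} is a non-zero trigonometric
polynomial. By Lemma~\ref{lem_division}(1), $H_m$ is one too. The leading
coefficient of $|Q_m|^2$ is a coefficient of $Q_m$ times the conjugate of a
coefficient of $Q_m$, so its modulus is at most $C^4$. By \eqref{eq_lc_mean} and
\eqref{eq_mean}, $|\lc H_m|\leq\kappa2^m/w(t)$. Taking leading coefficients in
\eqref{eq_limit_G} and using \eqref{eq_A}, we find
\[
 \varepsilon\,2^{-m/2}\,|\lc H_0|\leq4^{-m}\,C^4\,\frac{\kappa2^m}{w(t)}
 \qquad\text{for every }m\geq1 .
\]
Letting $m\to\infty$ gives $\lc H_0=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The statement about diffraction follows from Proposition~\ref{prop_singular} and
Section~\ref{subsection_diffraction}.

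For the dynamical spectrum, lift the given measure on $\XX$ to an invariant
measure $\PP$ on $\HH$. Let $\Phi$ be a bounded Borel function of the patch of
level-$0$ tiles that meet $B_R$. As $R$ varies, such functions are dense in
$L^2(\XX)$. We claim that, outside an event whose probability tends to $0$ as
$n\to\infty$, the value of $\Phi$ is determined by the type and the position of
the level-$n$ tile containing the origin.

In Setting G, the value is so determined whenever $B_R$ lies in the interior of
that tile. The probability that it does not is at most
\[
 \max_j\ \frac{\Leb\{y\in T_j\mid\operatorname{dist}(y,\partial T_j)
 \leq R\|\phi_{(n)}^{-1}\|\}}{\Leb(T_j)},
\]
which tends to $0$ by Lemma~\ref{lem_boundary}. In Setting S, suppose that $B_R$
contains no endpoint of a level-$n$ tile of the longer type. Then $B_R$ lies either
inside one such tile or inside a run of tiles of the other type, and in both cases
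the value is determined. The exceptional event has probability at most $4R/L_n$.
This proves the claim.

It follows that $\Phi$ is the limit in $L^2(\PP)$ of functions
$\sum_j(X^n_j*f_{n,j})(0)$, where $f_{n,j}$ is supported on the level-$n$
prototile of type $j$ and $|f_{n,j}|\leq\sup|\Phi|$. By
Proposition~\ref{prop_singular}, these functions have singular spectral measures.
Hence so does $\Phi$, and so does every element of $L^2(\XX)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_geometric} and~\ref{thm_symbolic}]
For a finite family in Setting G, we have $L_n\to\infty$ and $L_{n+1}/L_n$ is
bounded. So (B) holds, and Theorem~\ref{thm_geometric} follows from
Theorem~\ref{thm_main}.

For Theorem~\ref{thm_symbolic}, we may assume $X_\tau\neq\emptyset$. Let
$x\in X_\tau$ and fix $m$. Each sufficiently long subword of $x$ occurs in some
$\tau_1\circ\cdots\circ\tau_n(j)$ with $n\geq m$. It therefore inherits compatible
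decompositions at the levels $1,\ldots,m$. By compactness, $x$ has compatible
decompositions at all levels.

If some $\tau_m$ uses only one letter in its images, then $x$ is a concatenation
of copies of one fixed word. In that case $X_\tau$ is a single periodic orbit, and
all the spectra are pure point. Otherwise we are in Setting S, and the suspension
of $X_\tau$ is a closed invariant subset of $\XX$. The non-decreasing sequence
$L_n$ is unbounded because $X_\tau\neq\emptyset$, and $L_{n+1}/L_n$ is bounded
because the family is finite. So Theorem~\ref{thm_main} gives the assertions about
flows and diffraction.

For the shift, give both letters length $1$. The time-one map of the suspension
flow is the product of the shift with the identity of $[0,1)$. Thus every spectral
measure of the shift is the image modulo $1$ of a spectral measure of the flow,
and is singular.
\end{proof}

\begin{ex}
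Theorem~\ref{thm_geometric} applies to the Thue--Morse and period-doubling
substitutions directed by any sequence. In particular, it settles the case of the
Fibonacci directive sequence, which is singled out as open in \cite{Nagai}.

Theorem~\ref{thm_main} also covers infinite families. For example, the family of
all binary block substitutions in $\R^d$ has FLC, and their expansion maps satisfy
$\|\phi^{-1}\|\leq1/2$. Draw a directive sequence independently from any
probability distribution on this countable family. Almost surely, one fixed rule
occurs in arbitrarily long runs. Then (B) holds, with $\calN$ the set of ends of
such runs of increasing length. So the spectrum is almost surely singular, with no
moment condition on the block sizes.
\end{ex}

\begin{rem}\label{rem_sharp}
Condition (B) cannot simply be deleted. Downarowicz and Lacroix \cite{DL} showed
that if the merit factors of binary words are unbounded, then some binary Morse
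shift has an absolutely continuous spectral component. The recent preprint
\cite{OpenAI} proves this unboundedness and draws that conclusion. A binary Morse
shift is S-adic for a family, in general infinite, of one-dimensional binary block
substitutions. Our proofs do not use either of these results.

The Rudin--Shapiro substitution shows that Theorems~\ref{thm_geometric}
and~\ref{thm_symbolic} fail for four prototiles. We do not know whether they hold
for three, where one linear relation no longer makes the renormalization scalar.
\end{rem}

\section*{Appendix: proofs of Lemmas~\ref{lem_boundary}, \ref{lem_gap}
and~\ref{lem_density}}

\begin{proof}[Proof of Lemma~\ref{lem_boundary}]
Let $\rho$ be a power of $\rho_1$, with expansion map $\phi$. Take the power so
high that, for each $j$, some tile of $\rho(T_j)$ lies in the interior of
$\phi T_j$. Put $o_j=\Leb(T_j^\circ)>0$, and let $\theta$ be the larger of the two
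ratios $\Leb(\partial T_j)/o_j$. The boundary of $\phi T_j$ is covered by the
boundaries of the remaining tiles of $\rho(T_j)$. The interiors of all the tiles
are disjoint subsets of $\phi T_j^\circ$. Hence
\[
 |\det\phi|\,\Leb(\partial T_j)\leq\theta\bigl(|\det\phi|\,o_j-\min(o_1,o_2)\bigr).
\]
Choosing the $j$ for which the ratio equals $\theta$, we get $\theta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_gap}]
Put $H=\widehat c$, and normalize so that $H\widehat\gamma=\Leb$. The real zeros of
the entire function $H$ are isolated, and away from them
$\widehat\gamma=H^{-1}\Leb$. Since $\widehat\gamma$ is locally finite, $H$ has no
real zeros. The measure $\widehat\gamma$ is translation bounded, being the Fourier
transform of a positive definite measure. So both $H$ and $1/H$ are integrable
against $(1+s^2)^{-1}ds$.

We use two standard facts about the Smirnov class $N^+$ of the upper half-plane
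\cite[Chapter II]{Garnett}. First, $N^+$ is an algebra which contains the
polynomially bounded holomorphic functions, the outer functions and their
reciprocals. Second, if $f\in N^+$ and $\int|f|^2(1+s^2)^{-1}ds<\infty$, then
$f/(s+\im)$ belongs to the Hardy space $H^2$. By the Paley--Wiener theorem, such an
$f$ is the Fourier transform of a tempered distribution supported in $[0,\infty)$.

Let $g$ be the outer function with $|g|^2=H$ on $\R$. The function $e(s)H(s)$ is
the Fourier transform of a distribution supported in $[0,2]$, so it belongs to
$N^+$. The second fact therefore applies to each of
\[
 g,\qquad 1/g,\qquad e(s)H(s)/g(s),
\]
and the last of these equals $e(s)\overline{g(s)}$ on $\R$. The first and the third
show that $g=\widehat b$ with $\supp b\subset[0,1]$. Since
$g\widehat\gamma=(1/\overline g)\Leb$, the second shows that $b*\gamma$ is
supported in $(-\infty,0]$.

On the open interval $(0,1)$, the assumption on the support of $\gamma$ gives
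$b*\gamma=\gamma(\{0\})\,b$. Moreover $\gamma(\{0\})\neq0$, because for a non-zero
test function $\varphi$ supported in $(0,1)$ we have
\[
 \gamma(\{0\})\int|\varphi|^2\,d\Leb=\int|\widehat\varphi|^2\,d\widehat\gamma>0 .
\]
So $b$ is supported in $\{0,1\}$, that is, $g(s)=P_0(s)+P_1(s)e(s)$ with
polynomials $P_0,P_1$. Since $|g|^2(1+s^2)^{-1}$ is integrable, both polynomials
are constant. Thus $b$ and $c=b*\widetilde b$ are combs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_density}]
Let $\sigma_{\mathrm s}$ be the singular part of $\sigma$. The total variation of
$\sigma^{t,n}-h(t)\Leb$ on $B_R$ is
\[
 \int_{B_R}|h(t+\psi_ns)-h(t)|\,ds+L_n\,\sigma_{\mathrm s}(t+\psi_nB_R).
\]
As a function of $t$, the first term tends to $0$ in $L^1_{\mathrm{loc}}$, by the
continuity of translation.

For the second term, let $t$ range over a bounded set, so that we may assume
$\sigma_{\mathrm s}$ to be finite. Given $\epsilon>0$, write
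$\sigma_{\mathrm s}=\sigma'+\sigma''$, where $\sigma'$ is carried by a compact
Lebesgue-null set and $\sigma''$ has mass less than $\epsilon$. For $t$ outside
that compact set, the contribution of $\sigma'$ is eventually zero. The
contribution of $\sigma''$ has integral at most $\epsilon\Leb(B_R)$ with respect to
$t$. So the second term tends to $0$ locally in measure.

A diagonal argument now gives a subsequence along which both terms tend to $0$ for
almost every $t$ and every integer $R$.
\end{proof}

\end{document}
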